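\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand{\ee}{\varepsilon}
\newcommand\rD{\mathrm{D}}
\newcommand\re{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\begin{document}

\title{Refracting Filippov systems: Zeno points and the stability of second-order sliding motion.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a refracting Filippov system the velocity normal to the discontinuity surface has no jump. Simpson recently proved that orbits cannot reach an invisible-invisible tangency in finite time, and gave a stability test for equilibria at such tangencies. We obtain sharp forms of both results. In a piecewise-analytic system, switches can accumulate only where both second Lie derivatives vanish, and at such points they can do so robustly. At invisible-invisible tangencies the exact smoothness threshold is Osgood's condition on the derivatives of the vector fields. We then treat arbitrary compact invariant sets of second-order sliding motion in an invisible-invisible region. Such a set is exponentially stable if and only if it is so for the sliding motion and an explicit function has negative mean for every invariant measure. One positive mean makes the set unstable. For analytic systems we also resolve the critical case of a hyperbolic equilibrium. The results disprove a proposed stability criterion for periodic orbits and supply the correct one. They also confirm that non-degenerate sliding of order three or more can always be left immediately.
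\end{abstract}

\section{Introduction}
\label{sec:intro}

Impacting machinery, relay controllers, and threshold policies in biology all lead to differential equations whose right-hand side jumps across a hypersurface. Locally these have the form
\begin{equation}
\dot{x} = \begin{cases} f^L(x), & H(x) < 0, \\ f^R(x), & H(x) > 0, \end{cases}
\label{eq:f}
\end{equation}
on an open set $\Omega \subset \mathbb{R}^n$, with discontinuity surface $\Sigma = \{H = 0\}$. Write $\cL_Z$ for the Lie derivative along $f^Z$, where $Z = L,R$. The system is {\em refracting} if $\cL_L H = \cL_R H$ on $\Sigma$. This is automatic, for instance, when $H$ is a displacement and only a force is discontinuous.

Orbits of a refracting system cross $\Sigma$ except on the {\em tangency surface} $\cT$, where the common first Lie derivative vanishes. Near $\cT$ the relevant quantities are
\begin{equation*}
a_Z = \cL_Z^2 H, \qquad b_Z = \cL_Z^3 H.
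\end{equation*}
A point of $\cT$ is {\em invisible-invisible} if $a_L > 0 > a_R$. Nearby orbits wind around $\cT$, while orbits on $\cT$ follow a {\em second-order sliding vector field} $f^T$.

The structural stability of refracting systems has been studied by Teixeira and co-workers, see \cite{BuMe13}. Their dynamics in $n$ dimensions was developed by Simpson \cite{Si26}, whose paper is our starting point. For piecewise-$C^3$ systems he proved that no orbit arrives at an invisible-invisible point from outside $\cT$ in finite time. He showed that one revolution about $\cT$ changes the normal speed $\nu$ by $\frac{2}{3} \Lambda \nu^2 + \cO(\nu^3)$, where
\begin{equation*}
\Lambda = \frac{b_L}{a_L^2} - \frac{b_R}{a_R^2}.
\end{equation*}
He also proved that an invisible-invisible zero of $f^T$ is asymptotically stable if $\Lambda$ and the real parts of all sliding eigenvalues are negative, and unstable if one of these is positive. Two expectations are recorded in \cite[\S 11]{Si26}. The first is that a stable periodic orbit of $f^T$ attracts spiralling orbits when the average of $\Lambda$ is negative. The second is that sliding of higher order can always be left immediately.

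Related results are known in control theory. Anosov \cite{An59} studied equilibria of relay systems and found instability for relative degree three or more. Fridman and Levant \cite{FrLe02} survey this theory, including pointwise conditions for attraction to second-order sliding sets. For linear plants, Johansson {\em et al.}~\cite{JoBa02} computed the envelope of the fast oscillation, and Pogromsky {\em et al.}~\cite{PoHe03} proved uniqueness for relative degree two and non-uniqueness for the triple integrator. Thuan and Camlibel \cite{ThCa14} treat piecewise-affine systems. Their second-order uniqueness theorem leaves out the edge of the invisible-invisible region, where one of $a_L$ and $a_R$ vanishes.

Our aim is to find the range of validity of the no-Zeno theorem of \cite{Si26}, and to extend its stability theorem to all compact invariant sets in the invisible-invisible region. We proceed as follows.

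Section \ref{sec:prelim} derives two facts valid for all Filippov solutions. In \S\ref{sec:zeno} we prove that switches of a piecewise-analytic refracting system can accumulate only at points of $\cT$ with $a_L = a_R = 0$, Corollary \ref{co:analytic}. This fails for piecewise-$C^\infty$ systems. At invisible-invisible points we replace piecewise-$C^3$ by the optimal hypothesis, Theorem \ref{th:zeno} and Proposition \ref{pr:sharp}. In \S\ref{sec:higher} we show that points with $a_L = a_R = 0$ are a true and robust exception, Theorem \ref{th:depart}. The same theorem confirms the second expectation above at every non-degenerate point.

In \S\ref{sec:amplitude} we show that the amplitude of spiralling motion grows at the exponential rate
\begin{equation}
\lambda = \frac{\Lambda}{3 \left( \frac{1}{a_L} - \frac{1}{a_R} \right)}.
\label{eq:lambda}
\end{equation}
In \S\ref{sec:stab} we prove that the largest ergodic average of $\lambda$ governs the stability of a compact invariant set, Theorem \ref{th:stab}. Section \ref{sec:eq} specialises to equilibria and periodic orbits. There we remove the eigenvalue hypothesis of \cite{Si26}, treat the case $\Lambda = 0$, and disprove the first expectation. Section \ref{sec:impacts} applies the results to an impact oscillator, and \S\ref{sec:conc} lists what remains open.

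Several of our methods have antecedents. The energy argument in \S\ref{sec:zeno} is modelled on uniqueness proofs for impact problems with analytic data \cite{Sc98,Ba00}. The sign patterns behind Theorem \ref{th:depart} are a standard device of oscillation theory \cite{KiCh93}. Theorem \ref{th:stab} parallels the theory of normal Lyapunov exponents of Ashwin {\em et al.}~\cite{AsBu96}. That theory requires a smooth system, whereas our flow is not even Lipschitz near $\cT$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Filippov solutions}

As in \cite{Si26}, the system \eqref{eq:f} is {\em piecewise-$C^k$} if $f^L$ and $f^R$ are $C^k$ on $\Omega$, $H$ is $C^{k+1}$, and $\nabla H \ne 0$ on $\Sigma$. It is {\em piecewise-analytic} if these functions are also analytic.

A {\em modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0) = 0$. A piecewise-$C^1$ system is {\em piecewise-$C^{1,\omega}$} if, locally, $\rD f^L$, $\rD f^R$, and $\rD^2 H$ have modulus of continuity a multiple of $\omega$. The same is then true of $a_L$ and $a_R$. We write $C^{1,1}$ when $\omega(s) = s$.

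A {\em Filippov solution}, or just solution, is an absolutely continuous function $\phi$ that obeys \eqref{eq:f} off $\Sigma$, and for which $\dot{\phi}$ is a convex combination of $f^L(\phi)$ and $f^R(\phi)$ at almost all times when $\phi \in \Sigma$. Solutions exist through every point, and uniform limits of solutions are solutions. Where solutions are unique they depend continuously on the initial point \cite[\S\S 7--8]{Fi88}. We always write $h(t) = H(\phi(t))$, and $C$ denotes a constant that may change from line to line.

\begin{definition}
A compact set $K$ is {\em Lyapunov stable} if each neighbourhood of $K$ contains all forward solutions starting in some smaller neighbourhood. Otherwise it is {\em unstable}. It is {\em asymptotically stable} if it is Lyapunov stable and all solutions starting sufficiently near $K$ approach $K$.
\end{definition}

\subsection{Refracting systems}

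Consider a refracting piecewise-$C^1$ system. Let $V = \cL_L H$, so $\cT = \{H = V = 0\}$. Let $v$ equal $\cL_L H$ where $H \le 0$, and $\cL_R H$ where $H \ge 0$. This function is continuous, hence locally Lipschitz. On $\cT$ the field $f^R$ is tangent to $\Sigma$, and $V = \cL_R H$ on $\Sigma$. Therefore
\begin{equation}
\cL_L V = a_L \,, \qquad \cL_R V = a_R \,, \qquad \text{on $\cT$}.
\label{eq:dV}
\end{equation}
On the open subset of $\Omega$ where $a_L \ne a_R$, define
\begin{equation*}
w = \frac{f^R - f^L}{a_R - a_L}, \qquad f^T = f^L - a_L w = f^R - a_R w.
\end{equation*}
By \eqref{eq:dV}, on this part of $\cT$ the map $(H,V)$ is a submersion and $f^T$ is tangent to $\cT$. If the system is piecewise-$C^{1,1}$, then $w$ and $f^T$ are locally Lipschitz. In this case we write $\psi_t$ for the local flow of $f^T$, which preserves $\cT$.

We use two symmetries. Reversing time leaves $\cT$, $a_L$, and $a_R$ unchanged. Replacing $(H,f^L,f^R)$ by $(-H,f^R,f^L)$ leaves $f^T$ unchanged and replaces $(a_L,a_R)$ by $(-a_R,-a_L)$.

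\subsection{Motion relative to the discontinuity surface}

The next two lemmas make no assumption about the switching times.

\begin{lemma}
Let $\phi$ be a solution of a refracting piecewise-$C^1$ system.
\begin{enumerate}
\item The derivative $\dot{h} = v(\phi)$ is locally Lipschitz, with $\ddot{h} = a_L(\phi)$ where $h < 0$, and $\ddot{h} = a_R(\phi)$ where $h > 0$.
\item At almost every time with $h = 0$, we have $\ddot{h} = 0$ and $a_L(\phi) a_R(\phi) \le 0$.
\item If $a_L \ne a_R$ along $\phi$, then $\dot{\phi} = f^T(\phi) + \ddot{h} \,w(\phi)$ almost everywhere.
\end{enumerate}
\label{le:basic}
\end{lemma}

\begin{proof}
Every admissible velocity at $x$ has inner product $v(x)$ with $\nabla H(x)$, which gives (1). The derivative of a Lipschitz function vanishes almost everywhere on its zero set. So at almost every zero of $h$ we have $\phi \in \cT$, and the derivatives of $\dot{h}$ and $V(\phi)$ vanish. Write $\dot{\phi} = (1-s) f^L + s f^R$ at such a time. Then $(1-s) a_L + s a_R = 0$ by \eqref{eq:dV}. This gives (2), and (3) follows from $f^Z = f^T + a_Z w$.
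\end{proof}

\begin{lemma}
Consider a refracting piecewise-$C^{1,1}$ system, a compact set $\cN \subset \Omega$ on which $a_L \ne a_R$, and $T > 0$. There exists $C$ such that if $\phi(s)$ and $\psi_s(y)$ belong to $\cN$ for $0 \le s \le t$, where $t \le T$, then
\begin{equation*}
\| \phi(t) - \psi_t(y) \| \le C \Big( \| \phi(0) - y \| + \max_{[0,t]} |\dot{h}| \Big).
\end{equation*}
\label{le:track}
\end{lemma}

\begin{proof}
By Lemma \ref{le:basic}(3) and integration by parts,
\begin{equation*}
\phi(t) = \phi(0) + \int_0^t f^T(\phi) \,ds + \big[ \dot{h} \,w(\phi) \big]_0^t - \int_0^t \dot{h} \,\frac{d}{ds} w(\phi) \,ds.
\end{equation*}
The last two terms are $\cO(\max_{[0,t]} |\dot{h}|)$, so the result follows from Gr\"onwall's inequality.
\end{proof}

\section{Zeno points}
\label{sec:zeno}

\begin{definition}
A point $p$ is a {\em Zeno point} if there is a solution with $\phi(0) = p$ for which $\sgn(h) \in \{-1,0,1\}$ is non-constant on every interval $(0,\ee)$, or on every interval $(-\ee,0)$.
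\end{definition}

A solution that meets no Zeno point divides any compact time interval into finitely many phases, on each of which it lies in $H<0$, in $H>0$, or in $\cT$. Points outside $\cT$ are not Zeno points, and solutions through them are locally unique.

\begin{theorem}
Consider a refracting piecewise-$C^1$ system and $p \in \cT$. Then $p$ is not a Zeno point in each of the following cases.
\begin{enumerate}
\item Both $a_L(p)$ and $a_R(p)$ are non-zero, and $p$ is not invisible-invisible.
\item The point $p$ is invisible-invisible, and the system is piecewise-$C^{1,\omega}$ with
\begin{equation}
\int_0^1 \frac{ds}{\omega(s)} = \infty.
\label{eq:osgood}
\end{equation}
\item We have $a_Z(p) = 0$ for exactly one $Z$, the system is piecewise-$C^{1,1}$, and $t \mapsto a_Z(\psi_t(p))$ is monotone on $[-\ee,0]$ and on $[0,\ee]$ for some $\ee > 0$.
\end{enumerate}
If also $a_L(p) > a_R(p)$, then the solution through $p$ is locally unique in both directions of time. In case (2) it lies in $\cT$.
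\label{th:zeno}
\end{theorem}

An analytic function is monotone on small intervals to either side of a point, so we have the following consequence. It allows tangencies of any order for one of the two vector fields.

\begin{corollary}
Every Zeno point of a refracting piecewise-analytic system satisfies $H = V = a_L = a_R = 0$. If $a_L > a_R$ throughout $\cT$, then solutions are unique, form a continuous local flow, and switch finitely often on compact time intervals.
\label{co:analytic}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th:zeno}]
By time reversal it suffices to consider a solution on $[0,\ee]$ with $\phi(0) = p$, so $h(0) = \dot{h}(0) = 0$. We decrease $\ee$ whenever convenient. We begin with two observations, each of which has a mirror image.

(A) Suppose $a_L(\phi)$ and $a_R(\phi)$ are negative on $(0,\ee]$. By Lemma \ref{le:basic}, $\ddot{h} < 0$ almost everywhere. So $h < 0$ on $(0,\ee]$ and $\phi$ is the orbit of $f^L$.

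(B) Suppose $a_R(p) > 0$. On each component of $\{h > 0\}$ the function $h$ is convex and starts with $\dot{h} \ge 0$, so the component extends to $\ee$. Thus, after decreasing $\ee$, either $h > 0$ on $(0,\ee]$ or $h \le 0$ on $[0,\ee]$.

{\em Case (1).} If $a_L(p) a_R(p) > 0$, then (A) or its mirror image identifies $\phi$. If $a_L(p) < 0 < a_R(p)$, then (B) and its mirror image show that $h$ is positive, negative, or zero throughout $(0,\ee]$.

{\em Case (2).} We show $h \equiv 0$. Then $\dot{\phi} = f^T(\phi)$ by Lemma \ref{le:basic}, and $\phi$ is unique by \eqref{eq:osgood} and Osgood's uniqueness theorem.

Suppose $h \not\equiv 0$. On each component of $\{h \ne 0\}$ the function $|h|$ is strictly concave. So the left endpoint of the component is a simple zero of $h$. It is therefore positive, and is the right endpoint of another component. We obtain consecutive simple zeros $s_0 > s_1 > \cdots > 0$. Let $\nu_j = |\dot{h}(s_j)|$, $\tau_j = s_j - s_{j+1}$, and $A_j(s) = |\ddot{h}(s_{j+1} + s)|$. Since $h$ vanishes at both ends of each interval,
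\begin{equation*}
\nu_{j+1} = \int_0^{\tau_j} \Big( 1 - \frac{s}{\tau_j} \Big) A_j(s) \,ds, \qquad
\nu_j = \int_0^{\tau_j} \frac{s}{\tau_j} \,A_j(s) \,ds.
\end{equation*}
The $A_j$ are uniformly bounded above and away from zero, and $A_j$ varies by at most $C \omega(\tau_j)$. So $\nu_j$ and $\nu_{j+1}$ are comparable to $\tau_j$, and $|\nu_j - \nu_{j+1}| \le C \tau_j \omega(\tau_j)$. By the concavity of $\omega$,
\begin{equation*}
\left| \int_{\nu_{j+1}}^{\nu_j} \frac{ds}{\omega(s)} \right| \le C \tau_j \,.
\end{equation*}
But $\sum_j \tau_j < \infty$ and $\nu_j \to 0$, so this contradicts \eqref{eq:osgood}.

{\em Case (3).} By symmetry assume $a_L(p) = 0 \ne a_R(p)$. Let $\alpha(t) = a_L(\psi_t(p))$. Then $|\alpha|$ is non-decreasing, and we can assume $\alpha$ is zero, negative, or positive throughout $(0,\ee]$. By (B) we can also assume that $a_R(p) < 0$, or else that $h \le 0$ throughout. Write $h^{\pm} = \max(\pm h,0)$ and
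\begin{equation*}
E = \tfrac{1}{2} \dot{h}^2 + |a_R(\phi)| \,h^+, \qquad M(t) = \max_{[0,t]} \sqrt{2 E}.
\end{equation*}
Since $|\dot{h}| \le M$, Lemma \ref{le:track} gives
\begin{equation}
|a_L(\phi(t)) - \alpha(t)| \le C M(t).
\label{eq:aLalpha}
\end{equation}
The function $E$ is Lipschitz. Almost everywhere, $\dot{E} = h \frac{d}{dt} |a_R(\phi)| \le C E$ where $h > 0$, $\dot{E} = \dot{h} \,a_L(\phi)$ where $h < 0$, and $\dot{E} = 0$ where $h = 0$. Integration gives $\frac{1}{2} M^2 \le t M (|\alpha| + C M)$, so for small $t$,
\begin{equation}
M(t) \le 4 t |\alpha(t)|.
\label{eq:Mbound}
\end{equation}
If $\alpha \equiv 0$, then $h \equiv 0$.

If $\alpha < 0$, then $a_L(\phi) < 0$ on $(0,\ee]$ by \eqref{eq:aLalpha} and \eqref{eq:Mbound}. When $a_R(p) < 0$ we apply (A). Otherwise $h \le 0$, so $\ddot{h} \le 0$ almost everywhere and $h$ is non-increasing. After decreasing $\ee$, it is then zero or negative throughout $(0,\ee]$.

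If $\alpha > 0$, let $\tilde{E} = E + \alpha h^-$. Where $h < 0$ we have $\frac{d}{dt} \tilde{E} = \dot{h} (a_L(\phi) - \alpha) + \dot{\alpha} h^-$. Since $\dot{\alpha} \ge 0$ and $M(t)^2 \le 2 \max_{[0,t]} \tilde{E}$, almost everywhere on $(0,\ee]$ we have
\begin{equation*}
\frac{d \tilde{E}}{dt} \le \frac{\dot{\alpha}}{\alpha} \,\tilde{E} + C \max_{[0,t]} \tilde{E}.
\end{equation*}
The quotient $F = \tilde{E}/\alpha$ is locally Lipschitz on $(0,\ee]$. By \eqref{eq:Mbound} and $h^- \le t M$, we have $F \le 12 t^2 \alpha$, so $F$ extends continuously with $F(0) = 0$. As $\alpha$ is non-decreasing, $\dot{F} \le C \max_{[0,t]} F$. So $F \equiv 0$ by Gr\"onwall's inequality, and $h \equiv 0$.

Finally, if $a_L(p) = 0 > a_R(p)$, we have shown that $\phi$ is the orbit of $f^L$ when $\alpha < 0$, and is $\psi_t(p)$ otherwise. This proves uniqueness.
\end{proof}

Condition \eqref{eq:osgood} cannot be weakened, and the monotonicity in case (3) cannot be replaced by any amount of smoothness. The constructions are given in Appendix \ref{app:sharp}.

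\begin{proposition}~
\begin{enumerate}
\item For every modulus that violates \eqref{eq:osgood}, some refracting piecewise-$C^{1,\omega}$ system on $\mathbb{R}^3$ has an invisible-invisible Zeno point. This includes $\omega(s) = s^\kappa$ for all $0 < \kappa < 1$.
\item Some refracting piecewise-$C^\infty$ system on $\mathbb{R}^3$ has a Zeno point with $a_L = 0$ and $a_R = -1$.
\end{enumerate}
In both cases an orbit reaches the point in finite time through infinitely many transversal crossings.
\label{pr:sharp}
\end{proposition}

\section{Tangencies of higher order}
\label{sec:higher}

We now turn to the points that Corollary \ref{co:analytic} leaves out. Say that \eqref{eq:f} has {\em order $r$} if $\cL_L^j H = \cL_R^j H$ on $\Sigma$ for all $j < r$. Thus refracting systems have order two. Say that $p$ is an {\em $r$-fold tangency} if $\cL_Z^j H(p) = 0$ for $0 \le j < r$ and $Z = L,R$. It is {\em non-degenerate} if $\cL_L^r H(p)$ and $\cL_R^r H(p)$ are non-zero.

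\begin{theorem}
Let $r \ge 3$, and let $p$ be an $r$-fold tangency of a piecewise-$C^{r-1}$ system of order $r-1$, with $\cL_L^r H(p) > 0 > \cL_R^r H(p)$. Let $J = \cL_R^{r-1} H - \cL_L^{r-1} H$, and suppose that either
\begin{enumerate}
\item $J = 0$ on $\Sigma$, or
\item $\cL_L J(p) > 0$ and $\cL_R J(p) > 0$.
\end{enumerate}
Then there is a solution with $\phi(0) = p$ that lies outside $\cT$ for all small $t > 0$, and crosses $\Sigma$ at a sequence of times decreasing to zero.
\label{th:depart}
\end{theorem}

The proof is in Appendix \ref{app:depart}. It shows that, for suitable orbits, $|h^{(r-1)}|$ grows by a factor of at least $\frac{3}{2}$ between crossings. Case (1) yields the second expectation of \cite{Si26}.

\begin{corollary}
Consider a piecewise-$C^{r-1}$ system of order $r \ge 3$. From every non-degenerate $r$-fold tangency there is a solution that leaves $\cT$ immediately.
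\label{co:depart}
\end{corollary}

\begin{proof}
If $\cL_R^r H(p) > 0$ use the orbit of $f^R$, and if $\cL_L^r H(p) < 0$ use the orbit of $f^L$. Otherwise apply Theorem \ref{th:depart}.
\end{proof}

Some non-degeneracy is needed. If $\dddot{x}_1 = 0$ for $x_1 < 0$ and $\dddot{x}_1 = -1$ for $x_1 > 0$, then the only forward solution from the origin is constant.

\begin{example}
On $\mathbb{R}^4$ let
\begin{equation*}
f^L = (x_2, x_3, 1, 2), \qquad f^R = (x_2, x_4, -2, -1), \qquad H = x_1 \,.
\end{equation*}
The map $(H,V,a_L,a_R)$ is the identity, $b_L = 1$, $b_R = -1$, and $\cL_L J = \cL_R J = 1$ for $J = x_4 - x_3$. So case (2) applies at the origin with $r = 3$. Under any refracting perturbation that is $C^2$-small in $f^L, f^R$ and $C^3$-small in $H$, the zero of $(H,V,a_L,a_R)$ and the strict inequalities persist. Reversing time, we obtain an open set of refracting systems in which an orbit reaches $\cT$ in finite time through infinitely many crossings.

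In contrast, suppose $n \le 3$ and zero is a regular value of $(H,V,a_L,a_R)$. Then a refracting piecewise-analytic system has no Zeno points, by Corollary \ref{co:analytic}.
\end{example}

\section{The amplitude of spiralling motion}
\label{sec:amplitude}

From now on the system is refracting and piecewise-$C^3$. Let $S \subset \cT$ be a compact set of invisible-invisible points. Near $S$ the field $f^T$ is $C^2$, the function $\lambda$ in \eqref{eq:lambda} is $C^1$, and solutions form a continuous local flow by Theorem \ref{th:zeno}. Define the {\em amplitude}
\begin{equation*}
\rho = \sqrt{v^2 - 2 a_Z H},
\end{equation*}
where $Z = L$ for $H \le 0$ and $Z = R$ for $H \ge 0$. It is continuous, vanishes exactly on $\cT$, and equals $|V|$ on $\Sigma$. Near $S$,
\begin{equation}
|v| \le \rho, \qquad |H| \le C \rho^2, \qquad |V| + \dist(x,\cT) \le C \rho.
\label{eq:rhoBounds}
\end{equation}

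\begin{theorem}
There exist a compact neighbourhood $\cN$ of $S$ and a constant $C$ such that every solution that starts outside $\cT$ and lies in $\cN$ on $[0,t]$ satisfies
\begin{equation*}
\left| \log \frac{\rho(\phi(t))}{\rho(\phi(0))} - \int_0^t \lambda(\phi) \,ds \right|
\le C \left( \rho(\phi(0)) + \rho(\phi(t)) + \int_0^t \rho(\phi) \,ds \right).
\end{equation*}
The constant does not depend on $t$.
\label{th:amp}
\end{theorem}

\begin{proof}
By Theorem \ref{th:zeno} the solution avoids $\cT$, so its crossings are isolated. Between crossings $\dot{H} = v$, $\dot{v} = a_Z$, and $\dot{a}_Z = b_Z$, thus
\begin{equation}
\frac{d}{dt} \rho^2 = -2 b_Z H.
\label{eq:drho}
\end{equation}
We remove the oscillation from the right-hand side, as in first-order averaging. Let
\begin{equation*}
W = \rho^2 + 2 c_Z H v + 2 d \,v^3, \qquad
c_Z = \frac{b_Z}{a_Z} - 2 \lambda, \qquad
d = \frac{\lambda}{a_Z} - \frac{b_Z}{3 a_Z^2}.
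\end{equation*}
Equation \eqref{eq:lambda} says precisely that $d$ is the same for $Z = L$ and $Z = R$. So $W$ is continuous across $\Sigma$, and $W = \rho^2 (1 + \cO(\rho))$ by \eqref{eq:rhoBounds}. Between crossings,
\begin{align*}
\dot{W} &= (2 c_Z + 6 d a_Z) v^2 + (2 c_Z a_Z - 2 b_Z) H + 2 \dot{c}_Z H v + 2 \dot{d} v^3 \\
&= 2 \lambda (v^2 - 2 a_Z H) + \cO(\rho^3).
\end{align*}
Hence $\frac{d}{dt} \log W = 2 \lambda + \cO(\rho)$, and integration gives the result.
\end{proof}

\begin{corollary}
For each $T > 0$ there exist $\delta > 0$ and $C$ with the following property. Suppose $\psi_t(y) \in S$ for $0 \le t \le T$, and $\phi(0) = x$ satisfies $\Delta = \| x - y \| + \rho(x) \le \delta$. Then for $0 \le t \le T$,
\begin{equation*}
\| \phi(t) - \psi_t(y) \| \le C \Delta, \qquad
\rho(\phi(t)) = \rho(x) \exp \left( \int_0^t \lambda(\psi_s(y)) \,ds + \cO(\Delta) \right),
\end{equation*}
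uniformly in $x$, $y$, and $t$.
\label{co:finite}
\end{corollary}

\begin{proof}
While $\phi$ lies in $\cN$, \eqref{eq:rhoBounds} and \eqref{eq:drho} give $|\dot{h}| \le \rho(\phi) \le C \rho(x)$. So Lemma \ref{le:track} gives the first estimate, and for small $\delta$ this keeps $\phi$ in $\cN$. The second estimate then follows from Theorem \ref{th:amp}.
\end{proof}

For $x \in \Sigma$ we have $\rho(x) \le C \| x - y \|$, so we recover the linear bound of \cite[Thm.~5.1]{Si26}. That bound is stated there for all nearby $x \notin \cT$, but off $\Sigma$ the term $\rho(x)$ is needed. For example, the orbit of $\ddot{x}_1 = -\sgn(x_1)$ through $(\delta,0)$ reaches $(0,-\sqrt{2 \delta})$.

\section{Stability of invariant sets}
\label{sec:stab}

Let $K \subset \cT$ be a non-empty compact set of invisible-invisible points with $\psi_t(K) = K$ for all $t$. Define
\begin{equation*}
\chi(K) = \max_\mu \int \lambda \,d\mu,
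\end{equation*}
where $\mu$ ranges over the $\psi_t$-invariant probability measures on $K$.

We call $K$ {\em exponentially stable} if there exist $C, \kappa > 0$ such that $D(\phi(t)) \le C \re^{-\kappa t} D(\phi(0))$ for all $t \ge 0$ and all solutions starting near $K$, where $D = \dist(\cdot,K) + \rho$. The term $\rho$ accounts for the square root in the last example. Stability {\em for $f^T$} refers to the flow $\psi_t$ on $\cT$, where $D$ is the ordinary distance to $K$.

\begin{theorem}
Consider a refracting piecewise-$C^3$ system, and let $K$ be as above.
\begin{enumerate}
\item If $\chi(K) < 0$, then $K$ is asymptotically stable if and only if it is asymptotically stable for $f^T$.
\item If $\chi(K) > 0$, then $K$ is unstable.
\item $K$ is exponentially stable if and only if $\chi(K) < 0$ and $K$ is exponentially stable for $f^T$.
\end{enumerate}
\label{th:stab}
\end{theorem}

Nothing is assumed about the dynamics on $K$, and $\Lambda$ may change sign. Part (2) is the delicate one. A spiralling orbit follows $f^T$ only approximately, so on a chaotic set it may drift away from the sliding orbits along which the amplitude grows. In Appendix \ref{app:unstable} we prove (2) by finding initial points for which this does not happen.

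\begin{proof}[Proof of (1) and (3)]
Suppose $\chi(K) < 0$. Then there exists $T_0 > 0$ such that $\int_0^{T_0} \lambda(\psi_s(y)) \,ds \le -2$ for all $y \in K$. Otherwise a weak limit of averages over longer and longer orbit segments would be an invariant measure with $\int \lambda \,d\mu \ge 0$. By Corollary \ref{co:finite} there exist $\eta, C_0 > 0$ such that
\begin{equation}
\rho(\phi(t)) \le C_0 \re^{-t/T_0} \rho(\phi(0))
\label{eq:decay}
\end{equation}
for as long as $\phi$ stays within $\eta$ of $K$. We take $\eta$ small enough that the points of $\cT$ within $\eta$ of $K$ form a compact invisible-invisible set $S$.

(1) Necessity holds because $\cT$ is invariant near $K$. Conversely, suppose $K$ is asymptotically stable for $f^T$. Take any $\ee \le \eta$ so small that the points of $\cT$ within $\ee$ of $K$ are attracted to $K$. By compactness the attraction is uniform. Choose $\delta \le \frac{\ee}{4}$ such that sliding orbits starting within $2 \delta$ of $K$ stay within $\frac{\ee}{2}$ of $K$. Choose $T$ such that these orbits are within $\frac{\delta}{2}$ of $K$ at time $T$, and $C_0 \re^{-T/T_0} \le 1$. Let
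\begin{equation*}
U = \{ x \mid \dist(x,K) \le \delta,\ \rho(x) \le \sigma \}.
\end{equation*}
By \eqref{eq:rhoBounds}, each $x \in U$ is within $C \sigma$ of some $y \in \cT$. For small $\sigma > 0$, Corollary \ref{co:finite} gives $\| \phi(t) - \psi_t(y) \| \le \frac{\delta}{2}$ on $[0,T]$. So $\phi$ stays within $\ee$ of $K$ on $[0,T]$, and $\phi(T) \in U$ by \eqref{eq:decay}. Since $U$ is a neighbourhood of $K$, iteration proves Lyapunov stability.

By \eqref{eq:decay}, the limit set of an orbit starting in $U$ lies in $\cT$. It is within $\ee$ of $K$ and is mapped onto itself by every $\psi_t$. By uniform attraction it lies in $K$.

(3) Suppose $\chi(K) < 0$ and $K$ is exponentially stable for $f^T$. Choose $T$ such that $\psi_T$ at least halves the distance to $K$ for nearby points of $\cT$, and $C_0 \re^{-T/T_0} \le \frac{1}{4}$. For $x = \phi(0)$ near $K$, Corollary \ref{co:finite} with $y$ a nearest point of $\cT$, and \eqref{eq:decay}, give
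\begin{equation*}
\dist(\phi(T),K) \le \tfrac{1}{2} \dist(x,K) + C_1 \rho(x), \qquad \rho(\phi(T)) \le \tfrac{1}{4} \rho(x).
\end{equation*}
So $\dist(\cdot,K) + 4 C_1 \rho$ is at least halved in time $T$, and it grows by at most a fixed factor in between. Thus $K$ is exponentially stable.

Conversely, exponential stability with rate $\kappa$ passes to the restriction to $\cT$. Fix $y \in K$ and $t > 0$, and let $x \to y$ within $\Sigma \setminus \cT$, along a curve transverse to $\cT$. We can arrange $D(x) \le C \rho(x)$ with $C$ independent of $y$. Corollary \ref{co:finite} then gives $\int_0^t \lambda(\psi_s(y)) \,ds \le C - \kappa t$, with $C$ independent of $y$ and $t$. Integrating against an invariant measure and letting $t \to \infty$, we obtain $\chi(K) \le -\kappa$.
\end{proof}

\section{Equilibria and periodic orbits}
\label{sec:eq}

If $K$ is an equilibrium $x^*$, then $\chi(K) = \lambda(x^*)$ has the sign of $\Lambda(x^*)$. This leads to a form of \cite[Thm.~6.1]{Si26} with no condition on eigenvalues.

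\begin{theorem}
Let $x^*$ be an invisible-invisible zero of $f^T$ in a refracting piecewise-$C^3$ system, with $\Lambda(x^*) \ne 0$. Then $x^*$ is Lyapunov [asymptotically, exponentially] stable if and only if $\Lambda(x^*) < 0$ and $x^*$ is Lyapunov [asymptotically, exponentially] stable for $f^T$.
\label{th:eq}
\end{theorem}

Only the sufficiency for Lyapunov stability goes beyond Theorem \ref{th:stab}. It is proved in Appendix \ref{app:eq}.

When $\chi = 0$, stability is not determined by $f^T$ and $\lambda$ on $\cT$. For $\ddot{x}_1 = -\sgn(x_1) + \kappa \dot{x}_1^3$ we have $\lambda(0) = 0$, while $\frac{1}{2} \dot{x}_1^2 + |x_1|$ has derivative $\kappa \dot{x}_1^4$. So the origin is asymptotically stable, a centre, or unstable, according to the sign of $\kappa$.

For analytic systems we can nevertheless decide the stability of every equilibrium that is hyperbolic for $f^T$. If a sliding eigenvalue has positive real part, then $x^*$ is unstable. So suppose they all have negative real part.

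Use analytic coordinates $(u,\nu)$ on $\Sigma$, centred at $x^*$, with $\nu = V$. The return map to $\{\nu > 0\}$ extends analytically to a neighbourhood of $x^*$ in $\Sigma$, by the implicit function theorem applied to $h(t)/t$ for each vector field. By \cite[Thm.~4.1]{Si26} it has the form
\begin{equation}
(u,\nu) \mapsto \big( u + \nu F(u,\nu),\ \nu + \nu^2 G(u,\nu) \big),
\label{eq:P}
\end{equation}
where $F(u,0)$ is $2 \big( \frac{1}{a_L} - \frac{1}{a_R} \big) f^T$ written in the coordinate $u$, and $G(u,0) = \frac{2}{3} \Lambda$. So $F = 0$ has a unique small solution $u = u^*(\nu)$, and we define the analytic function
\begin{equation*}
\Gamma(\nu) = G(u^*(\nu),\nu) = \tfrac{2}{3} \Lambda(x^*) + \cO(\nu).
\end{equation*}

\begin{theorem}
Let $x^*$ be an invisible-invisible zero of $f^T$ in a refracting piecewise-analytic system, and suppose all sliding eigenvalues have negative real part. Then $x^*$ is asymptotically stable if the first non-zero Taylor coefficient of $\Gamma$ is negative, and unstable if it is positive. If $\Gamma \equiv 0$, then $x^*$ is Lyapunov stable and is the limit of a family of crossing periodic orbits.
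\label{th:critical}
\end{theorem}

The proof is in Appendix \ref{app:eq}. For $n = 2$ the coefficients of $\Gamma$ are the familiar Lyapunov constants of a planar two-fold \cite{CoGa01}.

A periodic orbit carries only one invariant probability measure, so Theorem \ref{th:stab} also gives the following.

\begin{corollary}
Let $\xi$ be an invisible-invisible periodic orbit of $f^T$, of period $T$, that is asymptotically stable for $f^T$. It is asymptotically stable for \eqref{eq:f} if $\int_0^T \lambda(\xi(t)) \,dt < 0$, and unstable if this integral is positive.
\label{co:periodic}
\end{corollary}

The denominator in \eqref{eq:lambda} is proportional to the duration of a revolution at a given small amplitude. It cannot be omitted.

\begin{example}
Write $x = (x_1,x_2,y)$ with $y \in \mathbb{R}^2$ and $\|y\| < 2$. Let $H = x_1$ and
\begin{equation*}
f^L = \big( x_2,\ a(y) + c(y) x_2,\ g(y) \big), \qquad
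f^R = \big( x_2,\ -a(y) + c(y) x_2,\ g(y) \big),
\end{equation*}
where
\begin{equation*}
a = \frac{1}{2 + y_1}, \qquad c = 1 - 5 y_1 \,, \qquad g = (-y_2,y_1) + \big( 1 - \|y\|^2 \big) y.
\end{equation*}
The whole of $\cT = \{x_1 = x_2 = 0\}$ is invisible-invisible. The sliding motion is $\dot{y} = g(y)$, with the hyperbolic attracting cycle $y = (\cos t, \sin t)$. On $\cT$ we have $b_L = -b_R = \dot{a} + c a$, so
\begin{equation*}
\Lambda = \frac{2 \dot{a}}{a^2} + \frac{2 c}{a}, \qquad \lambda = \frac{1}{3} \left( \frac{\dot{a}}{a} + c \right).
\end{equation*}
Over the cycle the average of $\Lambda$ is $-1$, but the average of $\lambda$ is $\frac{1}{3}$. So the cycle is unstable. Indeed Theorem \ref{th:amp} shows that no spiralling orbit converges to it, contrary to the first expectation of \cite{Si26}. Replacing $c$ by $-c$ gives an exponentially stable cycle on which the average of $\Lambda$ is positive.
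\end{example}

\section{Application to an impact oscillator}
\label{sec:impacts}

The oscillator with a prestressed stop studied in \cite[\S 7]{Si26} is
\begin{equation*}
\ddot{x}_1 + \zeta \dot{x}_1 + k (x_1 + 1) = A \cos t -
\begin{cases} 0, & x_1 < 0, \\ k_D (x_1 + d), & x_1 > 0, \end{cases}
\end{equation*}
with $k_D, d > 0$. In the variables $(x_1,\dot{x}_1,t)$ it is refracting and piecewise-analytic. On $\cT$ we have $a_L = A \cos t - k$ and $a_R = a_L - k_D d < a_L$. So by Corollary \ref{co:analytic}, every solution is unique and makes and breaks contact finitely often in bounded time. This includes solutions through the ends of the invisible-invisible intervals, and the degenerate forcing amplitudes $A = k$ and $A = k + k_D d$.

On $\cT$ we also have $b_Z = -\zeta a_Z - A \sin t$ (the damping term is missing from the corresponding formula in \cite{Si26}). Therefore
\begin{equation*}
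\lambda = -\frac{\zeta}{3} + \frac{1}{3} \frac{d}{dt} \log |a_L a_R|.
\end{equation*}
By Corollary \ref{co:finite}, on a compact invisible-invisible time interval the impact speed is proportional to $\re^{-\zeta t/3} |a_L a_R|^{1/3}$, with a relative error of the order of the initial amplitude. This has the form of the envelope found for linear relay systems in \cite{JoBa02}.

\section{Discussion}
\label{sec:conc}

For piecewise-analytic refracting systems, one non-zero second Lie derivative at a point is enough to stop switches accumulating there. Neither this condition nor analyticity can be dropped. In the invisible-invisible region, stability reduces to that of the sliding motion and the sign of $\chi$, and for exponential stability the reduction has no exceptional case.

Some questions remain. Theorem \ref{th:depart} gives an open set of Zeno points with $a_L = a_R = 0$, but we have not classified all such points. When $\chi = 0$ we have decided asymptotic stability only for equilibria of analytic systems that are hyperbolic for $f^T$. When $\chi < 0$ we have shown that Lyapunov stability alone is inherited from $f^T$ only for equilibria. Finally, the rate $\lambda$ is generally singular at the edge of the invisible-invisible region, so the stability of invariant sets that touch this edge needs a different analysis.

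\appendix

\section{Proof of Proposition \ref{pr:sharp}}
\label{app:sharp}

In both constructions $H = x_1$, and $x_3 = t$ along the orbit.

(1) Let $f^L = (x_2 + c(x_3), 1, 1)$ and $f^R = (x_2 + c(x_3), -1, 1)$, so that $\ddot{h} = -\sgn(h) + c'(t)$. Take $\nu_0 > 0$ small and $t_0 = 0$, and define
\begin{equation*}
\nu_{j+1} = \nu_j (1 - \omega(\nu_j)), \qquad t_{j+1} = t_j + 2 \nu_j \,.
\end{equation*}
Then $\nu_j$ decreases to zero. Also $t_j$ has a finite limit, because
\begin{equation*}
\sum_j \nu_j = \sum_j \frac{\nu_j - \nu_{j+1}}{\omega(\nu_j)} \le \int_0^{\nu_0} \frac{ds}{\omega(s)} < \infty.
\end{equation*}
Fix a smooth function $\theta$ supported in $(0,1)$ with $\int \theta(s) \,ds = \int s \theta(s) \,ds = \frac{1}{2}$. Set $c(0) = 0$ and
\begin{equation*}
c'(t) = (-1)^j \omega(\nu_j) \,\theta \left( \frac{t - t_j}{2 \nu_j} \right), \qquad t_j \le t \le t_{j+1} \,,
\end{equation*}
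with $c' = 0$ elsewhere. For small $\nu_0$ we have $|c'| < \frac{1}{2}$, so all of $\cT$ is invisible-invisible. By concavity, $c'$ has modulus $C \omega$ on each interval, with $C$ independent of $j$. It vanishes at the endpoints, so it has modulus $2 C \omega$ on $\mathbb{R}$.

Suppose $h(t_j) = 0$ and $\dot{h}(t_j) = (-1)^j \nu_j$. Integrating twice gives $h(t_{j+1}) = 0$ and $\dot{h}(t_{j+1}) = (-1)^{j+1} \nu_{j+1}$, and $(-1)^j h > 0$ in between by strict concavity. So the orbit of $(0,\nu_0,0)$ is as required.

(2) Let $f^L = (x_2, \alpha(x_3), 1)$ and $f^R = (x_2, -1, 1)$. Fix a smooth $\theta \ge 0$ supported in $(0,1)$ with $\int (1-s) \theta(s) \,ds = 1$ and $\int s \theta(s) \,ds = \frac{1}{2}$. Let $t_1 = 0$ and $t_{j+1} = t_j + j^{-2} + 2^{-j}$. Define
\begin{equation*}
\alpha(t) = 2^{-j} j^2 \,\theta \big( j^2 (t - t_j) \big), \qquad t_j \le t \le t_j + j^{-2},
\end{equation*}
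with $\alpha = 0$ elsewhere. Every derivative of $\alpha$ tends to zero at $t_\infty = \lim t_j < \infty$, so $\alpha$ is $C^\infty$. An orbit entering $H < 0$ at time $t_j$ with speed $2^{-j}$ returns to $\Sigma$ after a time $j^{-2}$ with speed $2^{-j-1}$. It then spends a time $2^{-j}$ in $H > 0$, and re-enters $H < 0$ at time $t_{j+1}$ with the same speed. So the orbit of $(0,-\frac{1}{2},0)$ reaches $(0,0,t_\infty)$, where $a_L = 0$ and $a_R = -1$. \qed

\section{Proof of Theorem \ref{th:depart}}
\label{app:depart}

Write $v_j^Z = \cL_Z^j H$, $\sigma_L = -1$, and $\sigma_R = 1$. Choose a closed ball $\cN$ about $p$ and constants $m_Z > 0$ such that $\frac{5}{6} m_Z \le -\sigma_Z v_r^Z \le m_Z$ on $\cN$. In case (2) we also require $\cL_L J, \cL_R J > 0$ on $\cN$. Fix $T > 0$ such that solutions starting close to $p$ stay in $\cN$ on $[0,T]$. All times below are at most $T$.

Call $x \in \cN$ {\em outgoing to $Z$} if $\sigma_Z v_j^Z(x) \ge 0$ for $0 \le j < r$, with strict inequality for $j = 1$ and $j = r-1$. In case (2) we also require $J(x) \ge 0$.

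\medskip\noindent
{\bf Step 1} --- One arc.\\
The solution from a point outgoing to $Z$ follows $f^Z$. Let $g = \sigma_Z h$, $u = g^{(r-1)}(0) > 0$, and $m = m_Z$. Then $-m \le g^{(r)} \le -\frac{5}{6} m$. Suppose $g$ first returns to zero at time $\tau > 0$.

We claim that if $g^{(j)}(t) \le 0$, with $0 < t \le \tau$ and $j < r$, then $g^{(j+1)}(t) < 0$. This is clear for $j = r-1$, and we use descending induction. The function $g^{(j)}$ is positive just after time zero, so $g^{(j+1)}$ is negative at some time before $t$. By the induction hypothesis $g^{(j+1)}$ decreases wherever it is non-positive, so it stays negative. This proves the claim. Since $g(\tau) = 0$, we conclude that $g^{(j)}(\tau) < 0$ for $1 \le j < r$.

So the endpoint is outgoing to the other side. Indeed $v_j^L = v_j^R$ on $\Sigma$ for $j \le r-2$, and $\sigma_Z v_{r-1}^Z$ takes the new value $u' = |g^{(r-1)}(\tau)| + J$. Here $J \ge 0$, because $J$ vanishes on $\Sigma$ in case (1) and increases along solutions in case (2).

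Taylor's theorem gives $0 = g(\tau) \ge \frac{u \tau^{r-1}}{(r-1)!} - \frac{m \tau^r}{r!}$. Since $r \ge 3$,
\begin{equation}
\tau \ge \frac{r u}{m}, \qquad u' \ge \tfrac{5}{6} m \tau - u \ge \tfrac{1}{2} m \tau \ge \tfrac{3}{2} u.
\label{eq:growth}
\end{equation}
It also gives
\begin{equation*}
\tau g'(\tau) - (r-1) g(\tau) = \sum_{j<r} (j - r + 1) \frac{g^{(j)}(0) \tau^j}{j!} + \int_0^\tau \frac{s (\tau - s)^{r-2}}{(r-2)!} \,g^{(r)}(s) \,ds.
\end{equation*}
The sum is non-positive, so
\begin{equation}
|g'(\tau)| \ge \frac{5 m \tau^{r-1}}{6 \,r!}.
\label{eq:transverse}
\end{equation}
By \eqref{eq:growth} the durations of successive arcs are bounded below. So a solution from an outgoing point is a finite succession of such arcs, the last possibly incomplete, and it never meets $\cT$.

\medskip\noindent
{\bf Step 2} --- Approximating solutions.\\
Let $x_\ee$ be the point reached from $p$ by following $f^L$ for a small time $\ee > 0$. Then $v_j^L(x_\ee)$ is positive and comparable to $\ee^{r-j}$ for $0 \le j < r$. Whenever $v_j^R - v_j^L$ vanishes on $\Sigma$, its value at $x_\ee$ is $\cO(H) = \cO(\ee^r)$. In case (2), $J(x_\ee) > 0$. So $x_\ee$ is outgoing to $R$, and $v_j^R(x_\ee) = \cO(\ee^{r-j})$.

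Let $\phi_\ee$ be the solution from $x_\ee$. Let $t_0 = 0$, let $t_1 < t_2 < \cdots$ be the crossing times, and let $u_k$ be the value of $u$ at $t_k$. Below, $c, C > 0$ do not depend on $\ee$ or $k$. By \eqref{eq:growth},
\begin{equation*}
t_k \le C (u_1 + \cdots + u_k) \le 3 C u_k \,.
\end{equation*}
Using \eqref{eq:growth} again, $t_{k+1} - t_k \ge c \,t_{k+1}$. So by \eqref{eq:transverse},
\begin{equation}
u_k \ge c \,t_k \,, \qquad |\dot{h}(t_k)| \ge c \,t_k^{r-1}, \qquad k \ge 1.
\label{eq:uniform}
\end{equation}
The functions $v_{r-1}^Z$ are Lipschitz and vanish at $p$, so $|h^{(r-1)}(t)| \le C (t + \ee)$. Lower derivatives of $h$ are continuous, so integration gives $|h^{(j)}(t)| \le C (t + \ee)^{r-j}$ for all $j < r$. On the arc starting at $t_k$ we therefore have
\begin{equation*}
0 \le g(s) \le C \sum_{j<r} (t_k + \ee)^{r-j} s^j - c s^r,
\end{equation*}
which forces $s \le C (t_k + \ee)$. Hence there exists $C_1$ such that $\phi_\ee$ has a crossing in $[t, C_1 t]$ whenever $\ee \le t \le T/C_1$.

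\medskip\noindent
{\bf Step 3} --- The limit.\\
By the Arzel\`a--Ascoli theorem, a sequence of the $\phi_\ee$ with $\ee \to 0$ converges uniformly to a solution $\phi$ with $\phi(0) = p$. Fix $0 < t \le T/C_1$. Along a subsequence, crossings in $[t, C_1 t]$ have a common direction and converge to a time $t^*$. By \eqref{eq:uniform}, $\phi(t^*)$ is an outgoing point of $\Sigma$. So $\phi$ crosses $\Sigma$ at $t^*$, and by Step 1 it avoids $\cT$ on $[t^*,T]$. As $t$ is arbitrarily small, this completes the proof. \qed

\section{Proof of Theorem \ref{th:stab}(2)}
\label{app:unstable}

We construct solutions that start arbitrarily close to $K$ and attain a fixed positive amplitude.

\medskip\noindent
{\bf Step 1} --- A reference orbit.\\
Let $\mu$ be an invariant measure with $\int \lambda \,d\mu > 0$. By the ergodic theorems of Birkhoff and Oseledets, there is a point $y \in K$ that is Lyapunov regular for $\psi_1$ on $\cT$, and for which
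\begin{equation*}
\chi_0 = \lim_{t \to \infty} \frac{1}{t} \int_{-t}^0 \lambda(\psi_s(y)) \,ds > 0.
\end{equation*}
For integers $j, k \le 0$, let $\xi_k = \psi_k(y)$, let $X_k$ be the tangent space of $\cT$ at $\xi_k$, and let $A_{k,j} : X_j \to X_k$ be the derivative of $\psi_{k-j}$.

Choose $0 < \gamma < \frac{\chi_0}{2}$ that is not a Lyapunov exponent of $y$. Let $\Pi_j^-$ and $\Pi_j^+$ be the complementary projections of $X_j$ onto the sums of the Oseledets spaces with exponents below and above $\gamma$. Put $G_{k,j} = A_{k,j} \Pi_j^-$ for $k \ge j$, and $G_{k,j} = -A_{k,j} \Pi_j^+$ for $k < j$. We use the standard consequence of regularity \cite{BaPe07} that for each $\eta > 0$ there exists $C$ with
\begin{equation*}
\| G_{k,j} \| \le C \re^{\eta |j|} \re^{\gamma (k-j)}, \qquad \text{for all $j,k \le 0$}.
\end{equation*}
Take $\eta = \frac{\gamma}{2}$. Given $N \ge 1$ and $p_j \in X_j$ with $\| p_j \| \le q \re^{2 \gamma j}$ for $-N < j \le 0$, the vectors $\tilde{u}_k = \sum_j G_{k,j} p_j$ then satisfy
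\begin{equation}
\tilde{u}_{k+1} = A_{k+1,k} \tilde{u}_k + p_{k+1} \quad (-N \le k < 0), \qquad \| \tilde{u}_k \| \le C_1 q \re^{\gamma k} \quad (-N \le k \le 0),
\label{eq:green}
\end{equation}
where $C_1$ is independent of $N$.

\medskip\noindent
{\bf Step 2} --- Coordinates.\\
Let $Q_k$ be the orthogonal projection onto $X_k$. By the compactness of $K$, the maps $x \mapsto (Q_k (x - \xi_k), H(x), V(x))$ are $C^2$ coordinate systems, with uniform bounds, on balls of a common radius about the $\xi_k$. For $x$ near $\xi_k$, let $u = Q_k (x - \xi_k)$, and let $y' \in \cT$ have coordinates $(u,0,0)$. Then $\| x - y' \| \le C \rho(x)$ by \eqref{eq:rhoBounds}, and $y' = \xi_k + u + \cO(\| u \|^2)$.

For a solution $\phi$, write $u_k = Q_k (\phi(k) - \xi_k)$ and $\rho_k = \rho(\phi(k))$. Suppose $\phi(k)$ is in the ball about $\xi_k$ and $\| u_k \| + \rho_k$ is small. Apply Corollary \ref{co:finite} with $T = 1$, once with $y'$ and once with $\xi_k$. Since $\psi_1$ is $C^2$, we find that $\phi(k+1)$ is in the ball about $\xi_{k+1}$, and
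\begin{align}
\| u_{k+1} - A_{k+1,k} u_k \| &\le C \big( \| u_k \|^2 + \rho_k \big), \label{eq:stepu} \\
\rho_{k+1} &= \rho_k \exp \left( \int_k^{k+1} \lambda(\psi_s(y)) \,ds + \cO(\| u_k \| + \rho_k) \right). \label{eq:steprho}
\end{align}

\medskip\noindent
{\bf Step 3} --- A conditional estimate.\\
For small $\delta > 0$, let $\nu_k = \delta^2 \exp \big( -\int_k^0 \lambda(\psi_s(y)) \,ds \big)$. Since $2 \gamma < \chi_0$, we have $\nu_k \le C \delta^2 \re^{2 \gamma k}$. Fix $N$, and let $B$ be the closed ball of radius $\delta \re^{-\gamma N}$ in $X_{-N}$. For $u \in B$, let $\phi$ be the solution for which $\phi(-N)$ has coordinates $(u,0,\nu_{-N})$. Thus $\rho_{-N} = \nu_{-N}$.

Suppose $k < 0$ and $\| u_j \| \le 2 \delta \re^{\gamma j}$ for $-N \le j \le k$. By induction the error terms in \eqref{eq:steprho} sum to $\cO(\delta)$. So for small $\delta$, independently of $N$,
\begin{equation}
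\tfrac{1}{2} \nu_j \le \rho_j \le 2 \nu_j \,, \qquad -N \le j \le k+1.
\label{eq:rhoj}
\end{equation}
Then \eqref{eq:stepu} gives
\begin{equation}
\| u_{k+1} - A_{k+1,k} u_k \| \le C_2 \delta^2 \re^{2 \gamma (k+1)}.
\label{eq:forcing}
\end{equation}
We now fix $\delta$, also requiring $C_1 C_2 \delta \le 1$.

\medskip\noindent
{\bf Step 4} --- Choosing the initial point.\\
Let $\theta : [0,\infty) \to [0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[\frac{3}{2},\infty)$. For $u \in B$ and $-N \le k < 0$, set
\begin{equation*}
p_{k+1} = \big( u_{k+1} - A_{k+1,k} u_k \big) \prod_{j=-N}^k \theta \left( \frac{\| u_j \|}{\delta \re^{\gamma j}} \right),
\end{equation*}
interpreted as zero once a factor has vanished. The $p_j$ depend continuously on $u$, and $\| p_j \| \le C_2 \delta^2 \re^{2 \gamma j}$ by \eqref{eq:forcing}. By \eqref{eq:green}, $\| \tilde{u}_k \| \le \delta \re^{\gamma k}$ for all $k$. In particular $u \mapsto \tilde{u}_{-N}$ is a continuous map of $B$ into itself, so it has a fixed point by Brouwer's theorem.

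At the fixed point $u_{-N} = \tilde{u}_{-N}$. If $u_j = \tilde{u}_j$ for all $j \le k$, then the product equals one, and so $u_{k+1} = \tilde{u}_{k+1}$. Hence $\| u_k \| \le \delta \re^{\gamma k}$ for all $k$, and \eqref{eq:rhoj} gives $\rho(\phi(0)) \ge \frac{\delta^2}{2}$. This bound is independent of $N$, while $\dist(\phi(-N),K) \to 0$ as $N \to \infty$. Since $\rho$ is continuous and vanishes on $K$, the set $K$ is unstable. \qed

\section{Proofs for equilibria}
\label{app:eq}

\begin{proof}[Proof of Theorem \ref{th:eq}]
Suppose $\Lambda(x^*) < 0$ and $x^*$ is Lyapunov stable for $f^T$. We adapt the usual proof of the reduction principle for centre manifolds. Use the coordinates of Appendix \ref{app:unstable} at $x^*$, and write $\psi_1$ on $\cT$ as $u \mapsto A u + g(u)$, with $g(0) = 0$ and $\rD g(0) = 0$.

Choose $0 < \gamma < \frac{1}{T_0}$, with $T_0$ as in \eqref{eq:decay}, such that $A$ has no eigenvalue of modulus $\re^{-\gamma}$. On sequences $(z_k)_{k \ge 0}$ with the norm $\sup_k \re^{\gamma k} \| z_k \|$, the operator $(z_k) \mapsto (z_{k+1} - A z_k)$ has a bounded right inverse $\mathcal{G}$. Modify $g$ outside a small neighbourhood of zero so that it is globally Lipschitz with constant less than $\frac{1}{2 \| \mathcal{G} \|}$.

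Suppose a solution stays in a sufficiently small fixed neighbourhood $\cN$ of $x^*$ on $[0,N]$. By Corollary \ref{co:finite} and \eqref{eq:decay},
\begin{equation*}
u_{k+1} = A u_k + g(u_k) + q_k \,, \qquad \| q_k \| \le C \rho_0 \re^{-k/T_0},
\end{equation*}
for $0 \le k < N$. Continue the sequence by this recursion, with $q_k = 0$ for $k \ge N$. By the contraction mapping theorem, the equation $z = \mathcal{G} \big( g(u+z) - g(u) - q \big)$ has a solution of norm at most $C \rho_0$, with $C$ independent of $N$.

Then $u_k + z_k$ is an orbit of $u \mapsto A u + g(u)$, for which the origin is Lyapunov stable. So $\max_{k \le N} (\| u_k \| + \rho_k)$ tends to zero as $\phi(0) \to x^*$, uniformly in $N$. By Corollary \ref{co:finite} the solution then stays in $\cN$ on $[0,N+1]$. Induction on $N$ shows that it remains as close to $x^*$ as we wish for all time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:critical}]
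Orbits on $\cT$ near $x^*$ converge to $x^*$ without leaving a small neighbourhood. All other nearby orbits reach $\{\nu > 0\}$ close to $x^*$, and make only short excursions between returns. So it suffices to study \eqref{eq:P}.

The matrix $B = \rD_u F(0,0)$ is a positive multiple of the linearisation of the sliding motion. So we can choose an inner product with $\langle z, B z \rangle \le -2 c \| z \|^2$, for some $c > 0$. Let $z = u - u^*(\nu)$, and use primes for the image under \eqref{eq:P}. We have $F = B z + \cO(\| z \|^2 + \nu \| z \|)$ and $G = \Gamma(\nu) + \cO(\| z \|)$. So for small $\| z \|$ and $\nu > 0$,
\begin{align}
\| z' \| &\le (1 - c \nu) \| z \| + C \nu^2 |\Gamma(\nu)|, \label{eq:z} \\
\log \nu' - \log \nu &= \nu \Gamma(\nu) + \cO \big( \nu \| z \| + \nu^2 |\Gamma(\nu)| \big). \nonumber
\end{align}
Let $\Phi_\pm = \log \nu \pm M \| z \|$, with $M$ a large constant. In a sufficiently small region,
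\begin{equation*}
\Phi_+' - \Phi_+ \le \nu \Gamma + \tfrac{1}{2} \nu |\Gamma|, \qquad
\Phi_-' - \Phi_- \ge \nu \Gamma - \tfrac{1}{2} \nu |\Gamma|.
\end{equation*}
By analyticity, $\Gamma$ is positive, negative, or zero throughout a small interval $(0,\nu_1]$.

Suppose $\Gamma > 0$ and an orbit stays in the region. Then $\Phi_-$ increases, so $\nu$ is bounded away from zero. Hence $\Phi_-$ increases by at least a fixed amount at each step, which is impossible. So $x^*$ is unstable.

Suppose $\Gamma \le 0$. Then $\Phi_+$ does not increase, so $\nu$ never exceeds a fixed multiple of its initial value. Also \eqref{eq:z} gives $\| z' \| \le \max(\| z \|, C \nu)$. So $x^*$ is Lyapunov stable. If $\Gamma \equiv 0$, then each point $(u^*(\nu),\nu)$ is fixed by \eqref{eq:P}, giving the periodic orbits.

Finally suppose $\Gamma < 0$. If $\Phi_+$ had a finite limit, then $\nu$ would be bounded away from zero and $\Phi_+$ would decrease by at least a fixed amount at each step. So $\Phi_+ \to -\infty$ and $\nu \to 0$. By Theorem \ref{th:zeno} the return times tend to infinity. The limit set of the orbit is therefore a compact invariant subset of $\cT$ close to $x^*$, and the only such set is $\{x^*\}$.
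\end{proof}

\end{document}
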